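\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact thresholds and dynamical stability of spin and density self-ordering in cavity polarization gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-component Bose-Einstein condensate that is Raman coupled by two transverse pumps and a lossy cavity mode has been predicted, from numerical ground states, to have one ferromagnetic and three antiferromagnetic phases. We treat this mean-field model analytically, without truncating the atomic motion or eliminating the cavity field, and show that its dynamical phase diagram is different. We obtain the ordering threshold, and necessary and sufficient stability conditions for the uniform states, in closed form. We also prove that ordered states exist beyond the threshold. Raman gain destabilizes the ferromagnet in a strip that extends to arbitrarily weak pumping, where a fifth phase with reversed spin is stable instead. To treat the ordered states we derive a sum rule: a stationary state is unstable whenever one equal-time commutator expression has a positive mean. It proves that the XY-antiferromagnet is unstable at the point where it was exhibited. For negative two-photon detuning and bounded spin exchange, every XY-antiferromagnetic ground state is unstable once the cavity detuning is large enough.
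\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a driven optical resonator interact by exchanging photons, and they order spontaneously above a critical pump strength~\cite{ritsch,review}. When the scattering also acts on the internal state, the order becomes magnetic~\cite{mivehvar2017,landini,kroeze}.

Masalaeva, Niedenzu, Mivehvar, and Ritsch~\cite{source} showed that $\Lambda$ atoms coupled to two pumps and one cavity mode acquire the interactions of a long-range $t$-$J$-$V$-$W$ model. They found a ferromagnetic (FM) phase and three antiferromagnetic phases, called YZ-AFM, Y-AFM, and XY-AFM. These states were computed numerically by placing the atoms in the ground state of the potential generated by the stationary field, a method that remains in use for two-component gases~\cite{lin2026}. The phase boundaries were not derived, and dynamical stability was not examined.

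In a lossy cavity such a ground state need not be stable. Unequal co- and counter-rotating couplings can destabilize the normal state of the Dicke model and stabilize the inverted one~\cite{bhaseen,soriente,stitely}, and the underlying competition of damping and amplification has been measured~\cite{ferri}. Related instabilities occur for two spin ensembles~\cite{dogra,chiacchio} and for three-level atoms~\cite{lin2022,fan}. These analyses keep a few atomic modes. For ordered states that occupy the whole momentum ladder, stability is usually decided by numerical diagonalization, one parameter point at a time~\cite{nagy,gao}.

Here we solve the stability problem of the uniform states of Ref.~\cite{source} for all parameters. We then derive an instability criterion that needs neither the excitation spectrum nor an explicit wave function. Together with bounds on the spin texture, it excludes all stable self-consistent ground states from a region that contains the reported XY-AFM state. No simulations are used, and every number below is an evaluation of a displayed formula.

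\section{Model}

We use the mean-field equations of Ref.~\cite{source}. The pumps have Rabi frequencies $\Omega_1\geq0$ and $\Omega_2>0$, and the atomic detuning is $\Delta_{\rm a}>0$. The Stark-shifted two-photon detuning is $\tilde\delta$. The cavity has amplitude $\alpha$, detuning $\Delta_{\rm c}<0$, field decay rate $\kappa>0$, and light shift $U_0$ per photon. We set $\hbar$, the cavity wave number, and the recoil frequency to one, and define
\begin{equation}
a=\frac{\Omega_1}{\sqrt{\Delta_{\rm a}}},\quad b=\frac{\Omega_2}{\sqrt{\Delta_{\rm a}}},\quad \beta=\sqrt{U_0}\,\alpha,\quad u=NU_0,\quad \Delta=-\Delta_{\rm c},
\end{equation}
where $N$ is the atom number. We also write $c=\cos x$ and $A=a+\beta c$. The normalized, $2\pi$-periodic spinor $\psi=(\psi_\uparrow,\psi_\downarrow)^\top$ and the field obey
\begin{equation}\label{eom}
i\dot\psi=h\psi,\qquad i\dot\beta=(\Delta-i\kappa)\beta+u\langle L\rangle,
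\end{equation}
with
\begin{equation}
h=-\partial_x^2+V,\qquad
V=\begin{pmatrix}\tilde\delta&bA\\ bA^*&|A|^2-a^2\end{pmatrix},\qquad
L=\frac{\partial h}{\partial\beta^*}=c\begin{pmatrix}0&0\\ b&A\end{pmatrix}.
\end{equation}
The densities are $n_{\uparrow,\downarrow}=|\psi_{\uparrow,\downarrow}|^2$ and $n=n_\uparrow+n_\downarrow$, and the spin density is $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi$. The dispersively shifted detuning is $\Delta_1=\Delta+u\int c^2n_\downarrow\,\dd x$.

A \emph{stationary state} has $\dot\beta=0$ and $h\psi=e\psi$. We call it a \emph{self-consistent ground state} if $e$ is the lowest eigenvalue of $h$, and \emph{ordered} if $\beta\neq0$. It is \emph{unstable} if the linearization of Eq.~\eqref{eom} has an exponentially growing solution. The phase diagram of Ref.~\cite{source} consists of self-consistent ground states at the reference parameters
\begin{equation}\label{ref}
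(\Delta_{\rm a},\Delta,u,\tilde\delta,\kappa)=(10^3,\,150,\,40,\,-5,\,25).
\end{equation}

\section{Cavity-induced gain and the stability sum rule}

Consider any stationary state. Let $\psi_n$ be the other eigenstates of $h$, with energies $e+\omega_n$. An atom is transferred to $\psi_n$ by absorbing or emitting a cavity photon, with respective amplitudes
\begin{equation}
v_n=\langle\psi_n|L^\dagger|\psi\rangle,\qquad w_n=\langle\psi_n|L|\psi\rangle .
\end{equation}
Inserting $\beta+\zeta$ and $e^{-iet}(\psi+\sum_n\xi_n\psi_n)$ into Eq.~\eqref{eom} gives, to first order,
\begin{equation}\label{lin}
i\dot\xi_n=\omega_n\xi_n+v_n\zeta+w_n\zeta^*,\qquad
i\dot\zeta=(\Delta_1-i\kappa)\zeta+u\sum_n(v_n^*\xi_n+w_n\xi_n^*).
\end{equation}
We add the conjugate equations, seek solutions $\propto e^{st}$, and eliminate the atomic amplitudes. The remaining $2\times2$ system has the determinant
\begin{equation}\label{D}
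D(s)=(\kappa+sC)^2+P^2-Q\bar Q,
\end{equation}
where
\begin{equation}
C=1+u\sum_n\frac{|v_n|^2-|w_n|^2}{s^2+\omega_n^2},\quad
P=\Delta_1-u\sum_n\frac{\omega_n(|v_n|^2+|w_n|^2)}{s^2+\omega_n^2},\quad
Q=2u\sum_n\frac{\omega_nv_n^*w_n}{s^2+\omega_n^2},
\end{equation}
and $\bar Q$ is $Q$ with conjugated coefficients. Every zero of $D$ with $\Re s>0$ gives a growing solution.

An ordered state couples infinitely many modes, and their frequencies and amplitudes are not known in closed form. We therefore introduce the total gain
\begin{equation}\label{Gsum}
\G=\sum_n\Big\{|w_n|^2\big[(\Delta_1-\omega_n)^2+\kappa^2\big]-|v_n|^2\big[(\Delta_1+\omega_n)^2+\kappa^2\big]\Big\}.
\end{equation}
Each term has the sign of the golden-rule emission rate minus the absorption rate of one mode. These rates describe the dynamics only at weak coupling, but the following statement holds at any coupling (see Appendix~\ref{appA}).

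\medskip
\noindent\textit{Sum rule. Every stationary state with $\G>0$ is unstable.}
\medskip

By completeness of the eigenstates, $\G$ is an equal-time expectation value,
\begin{equation}\label{Gcomm}
\G=\big\langle[K^\dagger,K]+\kappa^2[L^\dagger,L]\big\rangle,\qquad K=\Delta_1L-[h,L].
\end{equation}
It can thus be bounded without finding a single excited state. The proof does not use the specific form of $V$, and it also covers multilevel Dicke models with one lossy mode. A related stability analysis in terms of the emission properties of driven multilevel atoms is given in Ref.~\cite{sundar}.

\section{Mean-field phase diagram}

We begin with the uniform states, which have $\beta=0$. Let
\begin{equation}
B=\pm\sqrt{\tilde\delta^2+4a^2b^2},\qquad \cos2\theta=-\tilde\delta/B,\qquad \sin2\theta=2ab/B,
\end{equation}
and assume $B\neq0,-1$. The spinor $\chi=(\cos\theta,-\sin\theta)^\top$ is the FM state for $B>0$. For $B<0$ it has the opposite spin, and we call it the inverted FM state.

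Exactly two atomic modes couple to the cavity, and all others oscillate freely. The density wave $\propto c\,\chi$ has frequency $1$ and amplitudes $v=w=-\sin\theta\,(b\cos\theta-a\sin\theta)/\sqrt2$. The spin wave $\propto c\,(\sin\theta,\cos\theta)^\top$ has frequency $W$, with $w-v=b/\sqrt2$ and $w+v=-b\tau/\sqrt2$. Here and below,
\begin{equation}
\begin{gathered}
W=1+B,\qquad \tau=\frac{\tilde\delta+2a^2}{B},\qquad j=\frac{ub^2}{2},\qquad y_*=W^2+j\tau,\\
\lambda=\frac{ua^2}{2B^2}\big(B+\tilde\delta-2b^2\big)^2,\qquad \Delta_1=\Delta+\frac u4\Big(1+\frac{\tilde\delta}{B}\Big).
\end{gathered}
\end{equation}
Equation~\eqref{D} becomes $D=(\kappa+sC)^2+XY$, with
\begin{equation}\label{XY}
C=\frac{s^2+y_*}{s^2+W^2},\qquad
X=\Delta_1-\frac{\lambda}{s^2+1}-\frac{jW\tau^2}{s^2+W^2},\qquad
Y=\Delta_1-\frac{jW}{s^2+W^2}.
\end{equation}
We call a uniform state \emph{stable} if all eigenvalues of the coupled modes have negative real part. Appendix~\ref{appB} proves the following.

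\medskip
\noindent\textit{Stability conditions. For $\lambda>0$, a uniform state is stable if and only if}
\begin{subequations}\label{cond}
\begin{align}
y_*&>0,\label{ca}\\
D(0)=\kappa^2+\Big(\Delta_1-\lambda-\frac{j\tau^2}{W}\Big)\Big(\Delta_1-\frac jW\Big)&>0,\label{cb}\\
(y_*-1)\big[\Delta_1(W^2-1)-jW\big]&>0,\label{cc}\\
H\equiv\tau\kappa^2+(\tau\Delta_1+W)\Big(\Delta_1+\tau W+\frac{\lambda}{y_*-1}\Big)&>0.\label{cd}
\end{align}
\end{subequations}
\textit{It is unstable if any left-hand side is negative. For $\lambda=0$ the density wave decouples, and the same holds with Eq.~\eqref{cc} and the terms in $\lambda$ omitted.}
\medskip

The curve $D(0)=0$ is the exact threshold of the static ordering instability. For $\tilde\delta>0$ and $b\to0$ it reduces to the single-component threshold of Ref.~\cite{nagy}. For $\lambda=0$ one has $u\G=-jH$, so the sum rule reproduces condition~\eqref{cd} exactly.

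\subsection{FM phase}

Suppose first that $\tilde\delta+2a^2\geq0$ and $ub\leq4\Delta a$. Then $\tau\geq0$ and $y_*>1$, so Eqs.~\eqref{ca} and \eqref{cd} hold. So does Eq.~\eqref{cc}, because $\Delta_1(W^2-1)>\Delta BW\geq2\Delta abW\geq jW$. The FM state is therefore stable precisely where $D(0)>0$. For the parameters~\eqref{ref} this covers all $\Omega_1\geq50$ with $\Omega_2\leq300$.

On the dark-state line $\tilde\delta=b^2-a^2$ one has $\lambda=0$ and $\tau=1$, and the FM state is stable at every pump strength. For strong pumps at fixed $a-b$, $D(0)$ tends to $\kappa^2+\Delta^2-u\Delta(a-b)^2/2$. The stable corridor around this line thus has the asymptotic edges
\begin{equation}
(\Omega_1-\Omega_2)^2=\frac{2\Delta_{\rm a}(\Delta^2+\kappa^2)}{u\Delta},
\end{equation}
or $|\Omega_1-\Omega_2|\approx88$ for the parameters~\eqref{ref}.

At small $\Omega_1$ emission can dominate. \textit{The FM state is unstable whenever}
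\begin{equation}\label{strip}
\Delta\,(-\tilde\delta-2a^2)\geq(1+|B|)^2 .
\end{equation}
Indeed, this inequality gives $-1\leq\tau<0$ and $\Delta|\tau|\geq W^2/B>W$. There are three cases.

(i)~If $y_*<0$, Eq.~\eqref{ca} is reversed.

(ii)~If $y_*>1$ or $\lambda=0$, then $H<0$, since $\tau\Delta_1+W<0<\Delta_1+\tau W$.

(iii)~If $0\leq y_*\leq1$ and $\lambda>0$, then $jW\leq W^3/|\tau|\leq\Delta BW<\Delta_1(W^2-1)$. For $y_*<1$ this reverses Eq.~\eqref{cc}. For $y_*=1$ it gives the double pole excluded in Appendix~\ref{appB}.

For the parameters~\eqref{ref}, Eq.~\eqref{strip} holds in the whole strip $\Omega_1\leq30$, $0<\Omega_2\leq300$, where its left side is at least $480$ and its right side is below $390$. As $\Omega_2\to0$ it holds up to $\Omega_1\approx49$.

The growth can be fast. At $\Omega_1=0$ the determinant factorizes, and the growing root obeys $(s+\kappa+i\Delta)(s-iW)=j$. To first order in $j$, $\Re s=j\kappa/[\kappa^2+(\Delta+W)^2]$, which is $0.2$ recoil frequencies at $\Omega_2=100$. Unlike the noise-induced redistribution discussed in Ref.~\cite{source}, this rate stays finite as $N\to\infty$ at fixed $u$.

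\subsection{Inverted FM phase}

Assume Eq.~\eqref{strip} and $|B|>2$. The inverted state then has $0<\tau\leq1$, $W<-1$, $y_*>1$, and $\tau\Delta_1>|W|$. Conditions \eqref{ca}, \eqref{cc}, and \eqref{cd} all hold, so \textit{the inverted FM state is stable precisely where its own $D(0)$ is positive.} Because $W<0$, it suffices that $\lambda\leq\Delta$.

This phase is absent from the ground-state diagram. It includes all sufficiently weak pumps at the parameters~\eqref{ref}, as well as the point $(\Omega_2,\Omega_1)=(100,10)$, where $\lambda\approx64$. Its cavity is dark, but its magnetization $-\tilde\delta/B$ is opposite to that of the FM state. A population measurement therefore distinguishes the two.

\subsection{YZ-AFM and Y-AFM phases}

\textit{Wherever the FM state has $D(0)<0$, an ordered self-consistent ground state exists.} To see this, assign to each $\beta\in\mathbb C$ the set
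\begin{equation}
\mathcal M(\beta)=\big\{(\Delta-i\kappa)\beta+u\langle\psi|L|\psi\rangle:\ \psi\text{ is a normalized ground state of }h\big\}.
\end{equation}
This set is compact, and it is convex because the numerical range of a matrix is convex~\cite{horn}. It is upper semicontinuous in $\beta$, since limits of ground states are ground states. Such maps have a topological degree with the usual additivity, homotopy, and existence properties~\cite{cellina}.

Every $M\in\mathcal M(\beta)$ obeys $\Re(\beta^*M)\geq\Delta|\beta|^2-u(b/2+a)|\beta|$, so the degree on a large disk is $+1$. Near $\beta=0$ the ground state is nondegenerate. Perturbation theory gives $\mathcal M=[P(0)-i\kappa]\beta-Q(0)\beta^*+O(|\beta|^2)$, whose Jacobian determinant is $D(0)<0$. The origin thus contributes $-1$, and there must be another zero.

At the YZ-AFM point $(\Omega_2,\Omega_1)=(15,275)$ of Ref.~\cite{source} we have $(X(0),Y(0))\approx(-229,154)$. At its Y-AFM point $(250,50)$ we have $(-682,111)$. Both give $D(0)<0$. Its FM point $(150,150)$ gives $(146,149)$ and is stable.

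The local part of the argument also applies to the inverted state, provided $|B|$ is not the square of an integer, so that this level is nondegenerate among even functions. Where its $D(0)$ changes sign, so does the index of the origin. Ordered states then bifurcate from the inverted FM state as well.

\subsection{XY-AFM phase}

In this phase $S_x$ changes sign along the cavity axis. Reference~\cite{source} exhibits it at $(\Omega_2,\Omega_1)=(275,10)$. The sum rule gives two results.

\medskip
\noindent\textit{(I) For the parameters~\eqref{ref}, every self-consistent ground state in the wedge}
\begin{equation}\label{wedge}
27.5\,\Omega_1\leq\Omega_2\leq275
\end{equation}
\textit{is unstable. This includes the point $(275,10)$.}

\medskip
\noindent\textit{(II) Fix $u>0$, $\tilde\delta<0$, and $J>0$. There is a $\Delta_0$ such that, for all $\Delta>\Delta_0$, $\kappa>0$, and pumps with $ub^2/\Delta\leq J$, every self-consistent ground state in which $S_x$ changes sign is unstable.}
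\medskip

The quantity $ub^2/\Delta$ sets the scale of the collective spin exchange. Statement (II) thus concerns the large-detuning limit in which the $t$-$J$-$V$-$W$ description is derived.

The mechanism is the same in both cases. A ground-state spin texture cannot leave the cone spanned by the directions that the local field favors (Appendix~\ref{appC}). For $\tilde\delta<0$ and small $|A|$, the atoms are therefore mostly in $\mid\uparrow\rangle$ at every position. From that state a spin flip emits a cavity photon. Appendix~\ref{appD} shows that this gain exceeds all cavity cooling, so that $\G>0$.

The wedge contains ordered states independently of any numerics. At $(200,7)$, for example, the FM state has $(X(0),Y(0))\approx(-123,32)$ and hence $D(0)<0$. At $(275,10)$ the inverted state has $(X(0),Y(0))\approx(-705,402)$ and is unstable too. At that point neither a uniform state nor any self-consistent ground state is stable.

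\section{Conclusions}

We have obtained the ordering threshold and the complete linear stability diagram of the uniform states of a spinor condensate in a dynamic polarization gradient, and we have proved that ordered states exist beyond the threshold. The phase diagram of Ref.~\cite{source} changes in two ways. At weak pumping an inverted ferromagnet replaces the FM phase, and the reported XY-AFM state is dynamically unstable. Both effects come from Raman gain at negative two-photon detuning.

Some questions remain open. The sum rule detects instability but does not certify stability, so we have not shown that the Y-AFM, YZ-AFM, or inverted ordered states are stable. Ordered states may also coexist with a stable uniform state. The wedge~\eqref{wedge} is only a sufficient region for instability, and we have not determined the growth rates or the long-time motion of its ordered states.

Beyond this model, Eq.~\eqref{Gcomm} provides a stability test for numerically obtained cavity phase diagrams at the cost of one expectation value.

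\appendix

\section{Derivation of the sum rule}\label{appA}

Assume that $D$ has no zero with $\Re s>0$. We show that $\G\leq0$. The method extends the Hermite-Biehler test for polynomials~\cite{gantmacher} to infinitely many modes.

Since $C$, $P$, and $Q$ are even in $s$, we have $D(\pm s)=E\pm2\kappa sC$, with $E=\kappa^2+s^2C^2+P^2-Q\bar Q$. All poles of $D$ lie on the imaginary axis, so $R(s)=D(-s)/D(s)$ is analytic for $\Re s>0$. Because $D$ is real on the real axis, $|R|=1$ on the imaginary axis. The meromorphic function $R$ is therefore regular there too.

The potential is bounded, so the $\omega_n$ lie within a fixed distance of the squares of integers. The distance from the circles $|s|=(l+\frac12)^2$ to all poles thus diverges as the integer $l$ grows. On these circles $C\to1$, $P\to\Delta_1$, and $Q,\bar Q\to0$ uniformly, and so $R\to1$. The maximum principle on half disks gives $|R|\leq1$ for $\Re s>0$. The inequality is strict, since $\kappa>0$ makes $R$ nonconstant. Hence
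\begin{equation}
Z(s)=2\kappa\,\frac{1+R}{1-R}=\frac{E}{sC}
\end{equation}
is analytic with positive real part for $\Re s>0$, and it is real for real $s$.

Every function with these properties has the form~\cite{cauer}
\begin{equation}\label{cauer}
Z(s)=Z_1s+\int_{[0,\infty)}\frac{s\,\dd\varrho(\nu)}{s^2+\nu^2},
\end{equation}
with $Z_1=\lim_{s\to\infty}Z/s$ and a positive measure $\varrho$. Here $Z_1=1$, so $sZ-s^2$ is nondecreasing for real $s>0$.

The functions $L\psi$ and $L^\dagger\psi$ are smooth and periodic. The moments $M_l^\pm=u\sum_n\omega_n^l(|v_n|^2\pm|w_n|^2)$ are therefore all finite. For large real $s$,
\[
C=1+\frac{M_0^-}{s^2}-\frac{M_2^-}{s^4}+O(s^{-6}),\qquad P=\Delta_1-\frac{M_1^+}{s^2}+O(s^{-4}),\qquad Q\bar Q=O(s^{-4}).
\]
It follows that
\begin{equation}
sZ-s^2=s^2(C-1)+\frac{\kappa^2+P^2-Q\bar Q}{C}
=\text{const}-\frac{M_2^-+2\Delta_1M_1^++(\Delta_1^2+\kappa^2)M_0^-}{s^2}+O(s^{-4}).
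\end{equation}
By Eq.~\eqref{Gsum}, the $s^{-2}$ term is $u\G/s^2$. A nondecreasing function requires $\G\leq0$, which proves the sum rule.

\section{Derivation of the stability conditions}\label{appB}

Put $y=-s^2$, so that $E=\kappa^2-yC^2+XY$. The double poles at $y=W^2$ cancel, and $\mathcal E(y)=(1-y)(W^2-y)E$ is a cubic with leading term $-y^3$. Equation~\eqref{XY} gives
\begin{equation}
\mathcal E(0)=W^2D(0),\qquad \mathcal E(1)=-\lambda\big[\Delta_1(W^2-1)-jW\big],\qquad \mathcal E(y_*)=(y_*-1)jH .
\end{equation}
The six coupled equations have the characteristic polynomial
\begin{equation}
\Pi=(s^2+1)(s^2+W^2)D=s(s^2+1)(s^2+y_*)(Z+2\kappa),
\end{equation}
with $Z=\mathcal E/[s(s^2+1)(s^2+y_*)]$. For $y_*\neq0,1$, partial fractions give
\begin{equation}
\begin{gathered}
Z=s+\frac{\rho_0}{s}+\frac{\rho_1s}{s^2+1}+\frac{\rho_2s}{s^2+y_*},\\
\rho_0=\frac{W^2D(0)}{y_*},\qquad \rho_1=\frac{\lambda[\Delta_1(W^2-1)-jW]}{y_*-1},\qquad \rho_2=\frac{jH}{y_*}.
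\end{gathered}
\end{equation}

If Eqs.~\eqref{cond} hold, then $y_*$ and all $\rho_i$ are positive. In that case $\Re Z\geq0$ in the closed right half plane away from the poles, and $\Pi\neq0$ at the poles. All roots of $\Pi$ therefore have negative real part.

Conversely, suppose that no root has positive real part, so that Appendix~\ref{appA} applies. If $y_*<0$, then $C$ vanishes at $s=\sqrt{-y_*}$. Finiteness of $Z$ forces $D=0$ there, a contradiction. Hence $y_*\geq0$. By Eq.~\eqref{cauer}, the poles of $Z$ are simple and have positive residues, so $\rho_i\geq0$. For $y_*=0$ or $1$, simplicity requires $\mathcal E(y_*)=0$, and at $y_*=0$ this means $H=\tau D(0)=0$. Thus no left-hand side of Eqs.~\eqref{cond} is negative. Finally, if some $\rho_i$ vanishes or $y_*\in\{0,1\}$, then $\Pi$ has a root on the imaginary axis. Stability therefore requires the strict inequalities.

For $\lambda=0$ the factor $s^2+1$ drops out, and the argument is otherwise unchanged.

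\section{Bounds on self-consistent ground states}\label{appC}

The potential is even about $0$ and $\pi$. The energy of a periodic state is the sum of its energies on the two half cells, and the even extension of a half-cell minimizer is periodic. Each ground state therefore minimizes the energy on $[0,\pi]$ with free ends. It has $\psi'(0)=\psi'(\pi)=0$, and it is even by uniqueness for the differential equation. From now on we normalize on $[0,\pi]$ and write
\begin{equation}
r=|\beta|,\quad z=(a+r)^2,\quad \mu=-\tilde\delta-a^2,\quad T=\|\psi'\|^2,\quad m=\langle c^2\rangle,\quad F=\frac1m\int c^2n_\downarrow\,\dd x .
\end{equation}
In particular, $|A|^2\leq z$ and $\Delta_1=\Delta+umF$.

\textit{Spin cone.} Write $V=V_0+\frac12\mathbf B\cdot\boldsymbol\sigma$, where $B_x-iB_y=2bA$ and $B_z=-(\mu+|A|^2)$. We claim that if a unit vector $\mathbf e$ satisfies $\mathbf e\cdot\mathbf B<0$ almost everywhere, then $\mathbf e\cdot\mathbf S\geq0$ everywhere.

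The proof is a spinor version of the standard argument for nodeless ground states. Quantize the spin along $\mathbf e$, and let $I$ be a maximal interval on which $\mathbf e\cdot\mathbf S<0$. On $I$, replace $(\psi_1,\psi_2)$ by $(\psi_2^*,\psi_1^*)$. This reverses $\mathbf e\cdot\mathbf S$ and preserves $n$, the transverse spin, and $|\psi'|^2$. At an interior endpoint of $I$ one has $|\psi_1|=|\psi_2|$, so the replacement only multiplies the spinor by a phase. Constant phases on the outer pieces then restore continuity. The energy changes by $-\int_I(\mathbf e\cdot\mathbf B)(\mathbf e\cdot\mathbf S)\,\dd x<0$, which is impossible.

The choice $\mathbf e=-\mathbf e_x$ shows that $S_x$ can change sign only if $r>a$. Next suppose that $z\leq\mu$ and $\mu>0$. Since $t/(\mu+t^2)$ increases for $0\leq t\leq\sqrt\mu$, the vector $-\mathbf B$ stays within an angle $\vartheta$ of $\mathbf e_z$, where
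\begin{equation}\label{cone}
\tan\vartheta=\frac{2b\sqrt z}{\mu+z}.
\end{equation}
The claim applies to every $\mathbf e$ at an angle less than $\pi/2-\vartheta$ from $\mathbf e_z$. Hence $\mathbf S$ also stays within $\vartheta$ of $\mathbf e_z$. Equivalently, $n_\downarrow\leq fn$ everywhere, and so $F\leq f$, for any $f\geq(1-\cos\vartheta)/2$.

\textit{Field amplitude.} Stationarity reads $(\Delta_1-i\kappa)\beta=-u\int c\,(b\psi_\downarrow^*\psi_\uparrow+an_\downarrow)\,\dd x$. Jensen's inequality with the weight $c^2n/m$ gives
\begin{equation}\label{jensen}
\int c^2\,\frac{n_\uparrow n_\downarrow}{n}\,\dd x\leq mF(1-F).
\end{equation}
Using $|\psi_\downarrow^*\psi_\uparrow|\leq n/2$ for the first bound, and Cauchy-Schwarz with Eq.~\eqref{jensen} for the second, we obtain
\begin{equation}\label{field}
r\leq\frac{u(b/2+a)}{|\Delta-i\kappa|},\qquad
r\leq\frac{u\sqrt m\,\big[b\sqrt{F(1-F)}+af\big]}{|\Delta+umF-i\kappa|}.
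\end{equation}

\textit{Kinetic energy.} We use an inequality of the Bogoliubov type~\cite{pitaevskii}. Let $q$ be the nonnegative quadratic form of $h-e$ on $[0,\pi]$ with free ends. We have $(h-e)(x\psi)=-2\psi'$ and $(h-e)\psi'=-V'\psi$, and both $\psi'$ and $V'$ vanish at the ends. Integration by parts gives
\[
q(x\psi,x\psi)=1,\qquad q(\psi',x\psi)=-2T,\qquad q(\psi',\psi')=\tfrac12\langle V''\rangle .
\]
By Cauchy-Schwarz, $8T^2\leq\langle V''\rangle$. Moreover,
\[
\langle V''\rangle=-2\Re\big(\beta^*\langle L\rangle\big)+2r^2\int n_\downarrow\sin^2x\,\dd x,
\]
and stationarity turns the first term into $2\Delta r^2/u$. Thus
\begin{equation}\label{kin}
T\leq\frac r2\sqrt{\Delta/u+f}.
\end{equation}

\textit{Localization.} The scalar operator $-\partial_x^2+8\sin^2x-2.48$ is nonnegative. To check this, expand its ground state in $1$ and $\sqrt2\cos2lx$. The matrix is tridiagonal, with diagonal $4l^2+1.52$ and off-diagonal $-2\sqrt2,-2,-2,\dots$. In any finite truncation, eliminate rows starting from the largest $l$. The pivots satisfy $d_l\geq17$ for $l\geq2$, then $d_1\geq5.52-4/17>5.28$, and finally $d_0\geq1.52-8/5.28>0$.

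Shifting or rescaling $x$ gives $-\partial_x^2+8\cos^2x\geq2.48$ and $-\partial_x^2+32\sin^22x\geq9.92$. Applied to both spinor components, these three inequalities yield
\begin{equation}\label{loc}
\big|m-\tfrac12\big|\leq0.19+\frac T8,\qquad \langle c^4\rangle\leq m-\frac{9.92-T}{128}.
\end{equation}

\section{Lower bound on the gain}\label{appD}

\textit{General estimate.} Assume $z\leq\mu\leq\Delta$ and $\mu>0$. Write $L=c\ell$. Then $K=ck+L''+2L'\partial_x$ and $K^\dagger=ck^\dagger-L''^\dagger-2L'^\dagger\partial_x$, with
\begin{equation}
\ell=\begin{pmatrix}0&0\\b&A\end{pmatrix},\qquad
k=\Delta_1\ell-[V,\ell]=\begin{pmatrix}-b^2A&-bA^2\\ b(\Delta_1-\mu)&(\Delta_1+b^2)A\end{pmatrix}.
\end{equation}
Define $\tilde\ell$ and $\tilde k$ by $L'=-\tilde\ell\sin x$ and $(ck)'=-\tilde k\sin x$. They follow from $\ell$ and $k$ by replacing $A$ with $\tilde A=a+2\beta c$ in the linear entries, and $A^2$ with $A(a+3\beta c)$.

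We expand Eq.~\eqref{Gcomm} and integrate by parts the cross terms that contain $L''$. This gives $\G=\G_0+\G_1+\G_2+\G_3$, where
\begin{align}
\G_0&=\big\langle c^2\big([k^\dagger,k]+\kappa^2[\ell^\dagger,\ell]\big)\big\rangle,\nonumber\\
\G_1&=-2\Re\big\langle\sin^2x\,\{\tilde k^\dagger,\tilde\ell\}\big\rangle,\nonumber\\
\G_2&=-\Re\int\sin2x\;\psi^\dagger\big([k^\dagger,\tilde\ell]-\mathrm{H.c.}\big)\psi'\,\dd x,\nonumber\\
\G_3&=\|L''\psi+2L'\psi'\|^2-\|L''^\dagger\psi+2L'^\dagger\psi'\|^2 .
\end{align}

The matrix in $\G_0$ is Hermitian and traceless. Its upper diagonal entry is $b^2[(\Delta_1-\mu)^2+\kappa^2-|A|^4]$, and its upper off-diagonal entry is $bA[(\Delta_1+2b^2)(\Delta_1-\mu+|A|^2)+\kappa^2]$. We use $S_z\geq0$, Cauchy-Schwarz with Eq.~\eqref{jensen}, and $\|cA\psi\|\leq a\sqrt m+r\sqrt{\langle c^4\rangle}$. The result is $\G_0\geq b^2m\Phi$, with
\begin{equation}\label{Phi}
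\begin{gathered}
\Phi=G_z(1-2F)-2G_\perp\hat A\sqrt{F(1-F)},\qquad \hat A=\frac{a+r\sqrt{\langle c^4\rangle/m}}{b},\\
G_z=(\Delta_1-\mu)^2+\kappa^2-z^2,\qquad G_\perp=(\Delta_1+2b^2)(\Delta_1-\mu+z)+\kappa^2 .
\end{gathered}
\end{equation}

The anticommutator in $\G_1$ is
\begin{equation}
\{\tilde k^\dagger,\tilde\ell\}=b^2(\Delta_1-\mu)+
\begin{pmatrix}0&b(\Delta_1-\mu)\tilde A\\ b\Delta_1\tilde A^*-b\tilde AA^*(a+3\beta^*c)&2(\Delta_1+b^2)|\tilde A|^2\end{pmatrix}.
\end{equation}
We bound it using $|\psi_\uparrow\psi_\downarrow|\leq n/2$, $n_\downarrow\leq fn$, $|A(a+3\beta c)|\leq3z$, and $|\tilde A|\leq b\gamma$, where $\gamma=(a+2r)/b$.

The anti-Hermitian matrix in $\G_2$ has zero diagonal, and its upper entry is $b(\Delta_1\beta c-2b^2A-\mu\tilde A-\tilde A^*A^2)$. In $\G_3$ we drop the positive term and use $\|L'\|,\|L''\|\leq b\sqrt{1+\gamma^2}$. Altogether,
\begin{align}\label{master}
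\frac{\G}{b^2}\geq m\Phi&-2(1-m)\Big[\Delta_1+\gamma\big(\Delta_1+\tfrac32z\big)+2f\gamma^2(\Delta_1+b^2)\Big]\nonumber\\
&-\sqrt T\Big[\frac{\Delta_1r}{b}+2b\sqrt z+(\mu+z)\gamma\Big]-(1+\gamma^2)\big(1+2\sqrt T\big)^2 .
\end{align}

\textit{Proof of (I).} In the wedge, $b^2\leq75.625$, $a/b\leq1/27.5$, $a^2\leq0.1$, and $4.9\leq\mu\leq5$.

The first bound in Eq.~\eqref{field} gives $r\leq1.23$, so $\sqrt z\leq1.55$ and $z<\mu$. Equation~\eqref{cone} gives $\tan\vartheta<3.70$, which allows $f=0.37$. Equations~\eqref{kin} and \eqref{loc} then give $T\leq1.015\,r\leq1.25$ and $m\leq0.85$.

Now divide the second bound in Eq.~\eqref{field} by $b$ and replace $a/b$ by $1/27.5$. The result increases with $F$ for $F\leq0.37$, since the logarithmic derivative of its numerator exceeds $0.5$ and that of its denominator is below $0.27$. It also increases with $m$. Evaluating it at $F=f=0.37$ and $m=0.85$ gives $r/b\leq0.1113$.

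Hence $r\leq0.97$, $\sqrt z\leq1.287$, and $\tan\vartheta<3.42<24/7$. We may therefore take $f=0.36$, and Eqs.~\eqref{kin} and \eqref{loc} improve the bounds to
\begin{equation}
T\leq1,\quad 0.185\leq m\leq0.815,\quad \langle c^4\rangle\leq m-0.069,\quad z\leq1.66,\quad\gamma\leq0.26,\quad\Delta_1\leq162 .
\end{equation}
With these values Eq.~\eqref{master} becomes
\begin{equation}\label{red}
\G/b^2\geq m\Phi-433(1-m)-52 .
\end{equation}

It remains to bound $\Phi$. Equation~\eqref{field} with $F=f=0.36$ gives
\[
\hat A\leq\frac1{27.5}+\frac{19.73\sqrt{m-0.069}}{|150+14.4m-25i|}.
\]
We also have $G_z\geq(\Delta_1-5)^2+622$ and $G_\perp\leq(\Delta_1+151.25)(\Delta_1-3.24)+625$, with $\Delta_1=150+40mF$. After these three bounds are inserted into Eq.~\eqref{Phi}, the first term decreases with $F$ and the subtracted term increases. The worst case is thus $F=0.36$, where $1-2F=0.28$ and $2\sqrt{F(1-F)}=0.96$.

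At this value of $F$, the bound on $G_z$ is at least $21647+4176m$. For $m\leq0.815$, the bound on $G_\perp$ is at most
\[
44837+6621m\leq307\,(152.06+14.2m)\leq307\,|150+14.4m-25i| .
\]
Therefore $\Phi\geq4495+938m-5815\sqrt{m-0.069}$, and Eq.~\eqref{red} gives
\begin{equation}
\G/b^2\geq m\big(4495+938m-5815\sqrt{m-0.069}\big)-433(1-m)-52 .
\end{equation}
On $[0.185,0.815]$ the second derivative of $m\sqrt{m-0.069}$ exceeds $1/2$, so the right-hand side is concave. Its values at the two endpoints exceed $90$ and $60$. Hence $\G>60\,b^2>0$, and the sum rule proves (I).

\textit{Proof of (II).} A sign change of $S_x$ requires $a<r$. For $\Delta\geq2u$, the first bound in Eq.~\eqref{field} then gives $a<r\leq ub/\Delta$. The following estimates hold as $\Delta\to\infty$, uniformly in the pumps and in $\kappa$:
\[
z\leq\frac{4uJ}{\Delta},\qquad b\sqrt z\leq2J,\qquad \mu\to|\tilde\delta|,\qquad \gamma,\hat A=O(\Delta^{-1}),\qquad b^2=O(\Delta).
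\]
By Eq.~\eqref{cone}, $1-2F\geq\cos\vartheta$ stays above a positive constant. By Eq.~\eqref{kin}, $T$ stays bounded. Normalized states with bounded kinetic energy form a compact set in $L^2$ on which $m>0$, so $m$ also stays above a positive constant.

Now $G_z/(\Delta^2+\kappa^2)\to1$, while $G_\perp\hat A/(\Delta^2+\kappa^2)\to0$. The term $m\Phi$ in Eq.~\eqref{master} is thus at least a positive constant times $\Delta^2+\kappa^2$. All other terms are $O(\Delta)$. Hence $\G>0$ for large $\Delta$, which proves (II).

\end{document}
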